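\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}

\title{A short proof of strong well-posedness for one-dimensional SDEs\\
with random and unbounded drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scalar stochastic differential equation
\[
\dd X_t=\big(b_1(t,X_t)+b_2(t,X_t,\omega)\big)\dd t+\sigma\cdot\dd B_t,\qquad X_0=x,
\]
where $b_1$ is measurable with linear growth and $b_2$ is random, adapted and
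Lipschitz in space. Menoukeu-Pamen and Tangpi obtained a unique strong solution
by Malliavin calculus. We give a short proof of their theorem which uses only
It\^o's formula for smooth functions, Girsanov's theorem for bounded drifts and
the first derivative of the heat kernel. Existence and uniqueness both follow
from one estimate on the gap between two ordered processes. The assumptions of
Malliavin differentiability and exponential integrability on $b_2$ are not needed.
\end{abstract}

\noindent\textbf{AMS subject classification:} 60H10.\\
\textbf{Keywords:} strong solution, pathwise uniqueness, random drift,
measurable drift, occupation measure.

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:sde}
\dd X_t=\big(b_1(t,X_t)+b_2(t,X_t,\omega)\big)\dd t+\sigma\cdot\dd B_t,
\qquad 0\le t\le T,\quad X_0=x\in\R,
\end{equation}
in which $B$ is a $d$-dimensional Brownian motion and $\sigma\in\R^d$ is a
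nonzero vector. The drift has a deterministic part $b_1$, which has no
regularity and may grow linearly, and a part $b_2$, which is Lipschitz in space
but may depend on the whole past of $B$. Such equations arise, for example, when
a diffusion with measurable drift is steered by an adapted control \cite{MT21}.

For deterministic measurable drifts, the theory of strong solutions goes back to
Zvonkin \cite{Zv} and Veretennikov \cite{Ve}; see also Krylov and R\"ockner
\cite{KR}. These authors remove the drift by a change of variables, obtained from
a parabolic equation. The second derivatives of its solution must then be
controlled, and this remains so in the simplified proofs of Fedrizzi and Flandoli
\cite{FF} and von der L\"uhe \cite{vdL}. Another route rests on Davie's estimate
\cite{Da} for integrals of the form $\int\partial_yf(t,B_t)\diff t$. In dimension
one there is a softer argument: the maximum and the minimum of two solutions are
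again solutions, and ordered processes with the same law coincide. See Le Gall
\cite{LG} and, for related uses of comparison, Gy\"ongy and Pardoux \cite{GP} and
Butkovsky and Mytnik \cite{BM}. This argument needs uniqueness in law. For
\eqref{eq:sde}, Girsanov's theorem does not provide it directly, because the
change of measure also changes the law of the coefficient $b_2$.

Equation \eqref{eq:sde} was treated by Menoukeu-Pamen and Tangpi
\cite[Theorem 1.1]{MT}. They bound the Malliavin derivatives of approximate
solutions through an estimate of Davie's type, apply a compactness criterion on
Wiener space, and paste together solutions on short intervals. Bogso, Likibi
Pellat, Kuissi Kamdem and Menoukeu Pamen \cite{BLKM} follow this method for
certain random drifts of bounded variation, and Zhao \cite{Zh} handles bounded
H\"older random drifts through backward stochastic Kolmogorov equations. All
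three papers assume that the drift is Malliavin differentiable.

Our proof makes the one-dimensional argument quantitative, so that uniqueness in
law is no longer required. Let $V\le U$ be the minimum and the maximum of two
solutions. After a change of measure, $V$ has drift $b_1$, and $U$ has drift
$b_1$ plus a perturbation of size at most a constant times $U-V$. Let $\mu$ be
the difference of the discounted occupation measures of $U$ and $V$. The equation
bounds the mean of $U-V$ in terms of the total variation of $\mu$. Conversely,
It\^o's formula bounds the total variation of $\mu$ in terms of the mean of
$U-V$, with a constant that is small when the discount rate is large. Hence both
vanish. The same computation shows that approximate solutions form a Cauchy
sequence. We need no second-derivative estimate, no estimate of Davie's type, no
compactness or Yamada--Watanabe argument, and no earlier theorem on equations
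with irregular drift.

Several of the ingredients are classical. The passage to the maximum and the
minimum is taken from the one-dimensional argument recalled above. Bounding a
difference of occupation measures by a fraction of itself is the perturbation
method for martingale problems of Stroock and Varadhan \cite{SV}; see also Bass
and Perkins \cite{BP}. The Girsanov bound of Lemma \ref{lem:girsanov}, and its
use in passing to the limit in a measurable drift, are standard; compare
\cite{GP}. Our contribution is the combination in Lemma \ref{lem:key}, where the
gap and the occupation measures are estimated together.

\subsection{Probabilistic setting}

Fix $T>0$ and a filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$ satisfying the usual
conditions, on which $B$ is an $(\mathcal F_t)$-Brownian motion. A
\emph{solution} is a continuous adapted process which almost surely satisfies the
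integral form of the equation on $[0,T]$. In \cite{MT}, $(\mathcal F_t)$ is the
completed filtration of $B$, and then a solution is exactly a strong solution. We
write $X\in\mathcal S^p(\R)$ if $X$ is continuous and adapted and
$E[\sup_{t\le T}|X_t|^p]<\infty$. Bounds on integrands are meant
$\dd t\otimes P$-almost everywhere, and the variable $\omega$ is usually omitted.

\subsection{Main result}

We work under the following assumptions.
\begin{enumerate}
\item[(A1)] The function $b_1:[0,T]\times\R\to\R$ is Borel, and
$|b_1(t,y)|\le k(1+|y|)$ for a constant $k$. The function
$b_2:[0,T]\times\R\times\Omega\to\R$ is progressively measurable, and there is a
finite random variable $M$ such that, for all $t,y,z,\omega$,
\[
|b_2(t,y,\omega)|\le M(\omega),\qquad
|b_2(t,y,\omega)-b_2(t,z,\omega)|\le M(\omega)|y-z|.
\]
\item[(A2)] $\sigma\in\R^d$ is nonzero.
\end{enumerate}

\begin{theorem}\label{thm:main}
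Under \textup{(A1)} and \textup{(A2)}, equation \eqref{eq:sde} has a solution $X$
on $[0,T]$, and any two solutions are indistinguishable. If $E[M^p]<\infty$ for
some $p\ge1$, then $X\in\mathcal S^p(\R)$.
\end{theorem}

This contains \cite[Theorem 1.1]{MT}, which asserts a unique strong solution in
$\mathcal S^2(\R)$. Indeed, there $b_2$ is predictable and $C^1$ in space, with
$|b_2|+|\partial_yb_2|\le M_2$ and $E[e^{CM_2^2}]<\infty$ for a certain $C>0$.
Thus (A1) holds with $M=M_2$, and $E[M^2]<\infty$. The further conditions imposed
in \cite{MT} on the Malliavin derivative of $b_2$ are not used here. The results
of \cite{MT} on differentiability of the solution are separate statements, which
we do not address.

\begin{example}
Theorem \ref{thm:main} applies to $b_2(t,y)=\alpha_t\sin y$ for any bounded
progressive process $\alpha$, such as $\alpha_t=\one_{\{B^1_t>0\}}$, which is not
Malliavin differentiable. On the other hand, the Lipschitz condition cannot be
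replaced by H\"older continuity. As noted in \cite[Example 1]{Zh}, if
$d=\sigma=T=1$, $x=0$, $b_1=0$ and $b_2(t,y)=1\wedge|y-B_t|^{1/2}$, then both
$B_t$ and $B_t+t^2/4$ are solutions.
\end{example}

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. An
elementary computation with the heat kernel is recorded in the appendix.

\section{Existence and uniqueness}\label{sec:proof}

\subsection{Notation and localization}\label{sec:notation}

Dividing $X$ by $|\sigma|$ preserves (A1), with $k$ and $M$ multiplied by
$1\vee|\sigma|^{-1}$. So we may assume that $W:=\sigma\cdot B$ is a standard real
Brownian motion. For a Borel function $\phi$ on $[0,T]\times\R$, set
\[
\|\phi\|:=\Big(E\int_0^T\phi(t,x+W_t)^2\diff t\Big)^{1/2}.
\]
Call a Borel function $f$ \emph{admissible} if $|f(t,y)|\le k(2+|y|)$. For such
$f$ we consider the equation
\begin{equation}\label{eq:f}
X_t=x+\int_0^t(f+b_2)(s,X_s)\diff s+W_t,\qquad 0\le t\le T.
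\end{equation}

Let $\ell_t\le M$ be the larger of the supremum norm and the Lipschitz constant
of $b_2(t,\cdot)$. Both are suprema over rational points, so $\ell$ is
progressive. By Gronwall's lemma, every solution of \eqref{eq:f} satisfies
\begin{equation}\label{eq:apriori}
\sup_{s\le t}|X_s|\le
e^{kT}\Big(|x|+2kT+\int_0^t\ell_s\diff s+\sup_{s\le t}|W_s|\Big).
\end{equation}
This already proves the last assertion of Theorem \ref{thm:main}.

For an integer $N\ge1$, define the stopping time
\[
\tau_N:=T\wedge\inf\Big\{t:\ |W_t|\ge N\ \text{ or }\
\int_0^t\one_{\{\ell_s>N\}}\diff s>0\Big\}.
\]
Almost surely $\tau_N=T$ for all large $N$, and $\ell_t\le N$ for almost every
$t\le\tau_N$. Put
\[
R:=e^{kT}(|x|+2kT+NT+N),\qquad K:=N+2k(2+R).
\]
By \eqref{eq:apriori}, for every admissible $f$ and every solution $X$ of
\eqref{eq:f},
\begin{equation}\label{eq:local}
|X|\le R\quad\text{and}\quad X-W\text{ is $K$-Lipschitz}\qquad\text{on }[0,\tau_N].
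\end{equation}
Below, $C$ denotes a constant which depends only on $K$ and $T$ and may change
from line to line.

\subsection{Proof of Theorem \ref{thm:main}}

There are four steps. The first records a consequence of Girsanov's theorem. The
second, which is the heart of the proof, estimates the gap between two ordered
processes. The third deduces a stability estimate for \eqref{eq:f}, and with it
uniqueness. The fourth constructs the solution.

\paragraph{2.2.1. Change of measure.}
The two lemmas that follow hold for any probability measure and any real
$(\mathcal F_t)$-Brownian motion $W$ under that measure.

\begin{lemma}\label{lem:girsanov}
Let $L\ge0$ be a constant.
\begin{enumerate}
\item[\textup{(i)}] If $\theta$ is progressive and $|\theta|\le L$, there is a
probability measure $Q$ equivalent to $P$ under which
$\widetilde W:=W+\int_0^\cdot\theta_s\diff s$ is an $(\mathcal F_t)$-Brownian
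motion, and
\[
E[\xi]\le e^{L^2T/2}E_Q[\xi^2]^{1/2}\qquad\text{for every random variable }\xi\ge0.
\]
\item[\textup{(ii)}] Let $\tau\le T$ be a stopping time and $X$ a continuous
adapted process such that $X_0=x$ and $X-W$ is $L$-Lipschitz on $[0,\tau]$. Then,
for every Borel function $\phi$,
\[
E\int_0^\tau|\phi(t,X_t)|\diff t\le\sqrt T\,e^{L^2T/2}\|\phi\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\dd Q=\exp(-\int_0^T\theta\diff W-\frac12\int_0^T\theta^2\diff t)\diff P$.
By Girsanov's theorem \cite[Section 3.5]{KS}, $\widetilde W$ is a $Q$-Brownian
motion. Moreover,
\[
E_Q\Big[\Big(\frac{\dd P}{\dd Q}\Big)^2\Big]
=E_Q\Big[e^{2\int_0^T\theta\diff\widetilde W-2\int_0^T\theta^2\diff t}\,
e^{\int_0^T\theta^2\diff t}\Big]\le e^{L^2T},
\]
and the claim follows from the Cauchy--Schwarz inequality.

(ii) Put $A_t:=(X-W)_{t\wedge\tau}$ and
$\theta_t:=\limsup_n n(A_t-A_{(t-1/n)^+})$. Then $\theta$ is progressive,
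$|\theta|\le L$, and $X=x+\widetilde W$ on $[0,\tau]$. Apply (i) to
$\xi=\int_0^T|\phi(t,x+\widetilde W_t)|\diff t$, for which
$E_Q[\xi^2]\le T\|\phi\|^2$.
\end{proof}

\paragraph{2.2.2. The gap between ordered processes.}

\begin{lemma}\label{lem:key}
Let $K\ge1$, let $\tau\le T$ be a stopping time, and let $f$ be a deterministic
Borel function with $|f|\le K$. Let $h$ and $r\ge0$ be bounded progressive
processes. Suppose that $U,V$ are continuous and adapted, that $U_0=V_0=x$, and
that on $[0,\tau]$
\begin{gather*}
\dd V_t=f(t,V_t)\diff t+\dd W_t,\qquad
\dd U_t=\big(f(t,U_t)+h_t\big)\dd t+\dd W_t,\\
V_t\le U_t,\qquad |h_t|\le K(U_t-V_t)+r_t.
\end{gather*}
Then $E[U_\tau-V_\tau]\le C\,E\int_0^\tau r_t\diff t$.
\end{lemma}

\begin{proof}
Put $Z:=U-V$, $\lambda:=128K^2$ and $\varepsilon:=\sqrt{2/\lambda}=1/(8K)$.
Define a finite signed measure $\mu$ on $\R^2$, carried by $[0,T]\times\R$, by
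\[
\mu(\phi):=E\int_0^\tau e^{-\lambda t}\big(\phi(t,U_t)-\phi(t,V_t)\big)\dd t.
\]
As for any finite signed Borel measure on $\R^2$, its total variation
$|\mu|_{\TV}$ is the supremum of $\mu(\phi)$ over $\phi\in C_c^\infty(\R^2)$ with
$|\phi|\le1$. We shall estimate the finite quantity
\[
S:=K|\mu|_{\TV}+E\int_0^\tau e^{-\lambda t}|h_t|\diff t.
\]

Since $\dd Z_t=(f(t,U_t)-f(t,V_t)+h_t)\dd t$, the product rule for
$e^{-\lambda t}Z_t$ gives
\begin{equation}\label{eq:gap}
E[e^{-\lambda\tau}Z_\tau]+\lambda E\int_0^\tau e^{-\lambda t}Z_t\diff t
=\mu(f)+E\int_0^\tau e^{-\lambda t}h_t\diff t\le S.
\end{equation}
Both terms on the left are nonnegative, so each of them is at most $S$.

Next take $\phi\in C_c^\infty(\R^2)$ with $|\phi|\le1$. By Lemma \ref{lem:heat},
there is a smooth function $u$ with
$\partial_tu+\frac12\partial_y^2u-\lambda u=-\phi$ and
$|\partial_yu|\le\varepsilon$. Apply It\^o's formula to
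$e^{-\lambda t}(u(t,U_t)-u(t,V_t))$ on $[0,\tau]$. The stochastic integral has a
bounded integrand, so taking expectations yields
\begin{align*}
\mu(\phi)
&=\mu(f\,\partial_yu)+E\int_0^\tau e^{-\lambda t}\partial_yu(t,U_t)h_t\diff t
-E\big[e^{-\lambda\tau}\big(u(\tau,U_\tau)-u(\tau,V_\tau)\big)\big]\\
&\le\varepsilon S+\varepsilon E[e^{-\lambda\tau}Z_\tau]\le2\varepsilon S.
\end{align*}
Hence $|\mu|_{\TV}\le2\varepsilon S$. Using this, the bound on $h$ and
\eqref{eq:gap} in the definition of $S$, we obtain
\[
S\le\Big(2K\varepsilon+\frac K\lambda\Big)S+E\int_0^\tau r_t\diff t
\le\frac12S+E\int_0^\tau r_t\diff t.
\]
Therefore $E[Z_\tau]\le e^{\lambda T}S\le2e^{\lambda T}E\int_0^\tau r_t\diff t$.
\end{proof}

\paragraph{2.2.3. Stability and uniqueness.}

\begin{proposition}\label{prop:stability}
For $i=1,2$, let $X^i$ solve \eqref{eq:f} with an admissible function $f=f_i$.
Then, for all $N\ge1$ and $\delta>0$,
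\[
P\Big(\sup_{t\le\tau_N}|X^1_t-X^2_t|\ge\delta\Big)^2
\le\frac C\delta\,\|f_1-f_2\|.
\]
\end{proposition}

\begin{proof}
Put
\[
U:=X^1\vee X^2,\qquad V:=X^1\wedge X^2,\qquad
\tau:=\tau_N\wedge\inf\{t:U_t-V_t\ge\delta\}.
\]
The event in the statement is $A:=\{U_\tau-V_\tau\ge\delta\}$. Let
$\rho_t:=(f_2-f_1)(t,X^2_t)$ and $\chi_t:=\one_{\{X^2_t>X^1_t\}}$. The paths of
$X^2-X^1$ are absolutely continuous, so
$\dd(X^2-X^1)^+=\chi\diff(X^2-X^1)$. Since $U=X^1+(X^2-X^1)^+$ and
$V=X^2-(X^2-X^1)^+$, it follows that
\begin{align*}
\dd U_t&=\big((f_1+b_2)(t,U_t)+\chi_t\rho_t\big)\dd t+\dd W_t,\\
\dd V_t&=\big((f_1+b_2)(t,V_t)+(1-\chi_t)\rho_t\big)\dd t+\dd W_t.
\end{align*}
We now absorb the random part of the drift of $V$ into the noise. Set
\[
\theta_t:=\big(b_2(t,V_t)+(1-\chi_t)\rho_t\big)\one_{\{t\le\tau\}},\qquad
h_t:=\big(b_2(t,U_t)+\chi_t\rho_t\big)\one_{\{t\le\tau\}}-\theta_t.
\]
By \eqref{eq:local} and the choice of $K$, we have $|\theta|\le K$ and
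$|h|\le2K$. Let $Q$ and $\widetilde W$ be given by Lemma \ref{lem:girsanov}(i),
and let $f:=f_1\one_{\{|y|\le R\}}$, so that $|f|\le K$. On $[0,\tau]$,
\[
\dd V_t=f(t,V_t)\diff t+\dd\widetilde W_t,\qquad
\dd U_t=\big(f(t,U_t)+h_t\big)\dd t+\dd\widetilde W_t,\qquad
|h_t|\le K(U_t-V_t)+|\rho_t|,
\]
and $X^2-\widetilde W$ is $2K$-Lipschitz. Apply Lemma \ref{lem:key} with
$r_t=|\rho_t|\one_{\{t\le\tau\}}$ and then Lemma \ref{lem:girsanov}(ii), both
under $Q$. This gives
\[
\delta\,Q(A)\le E_Q[U_\tau-V_\tau]
\le C\,E_Q\int_0^\tau|(f_2-f_1)(t,X^2_t)|\diff t\le C\|f_1-f_2\|.
\]
Finally, $P(A)^2\le e^{K^2T}Q(A)$ by Lemma \ref{lem:girsanov}(i).
\end{proof}

Take $f_1=f_2=b_1$. Then any two solutions of \eqref{eq:sde} almost surely agree
on $[0,\tau_N]$ for every $N$, and hence on $[0,T]$. This proves uniqueness.

\paragraph{2.2.4. Existence.}
Define
\[
f_n(t,y):=n\int_y^{y+1/n}b_1(t,z)\one_{\{|z|\le n\}}\diff z,\qquad n\ge1.
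\]
Each $f_n$ is admissible, bounded, and Lipschitz in $y$ uniformly in $t$. By
Lebesgue's differentiation theorem, $f_n\to b_1$ almost everywhere. Since $W_t$
has a density for $t>0$, dominated convergence gives $\|f_n-b_1\|\to0$.

For each $\omega$, the drift $f_n+b_2$ is bounded and Lipschitz in $y$, uniformly
in $t$. The Picard iterates for \eqref{eq:f} with $f=f_n$, started from $x+W$,
therefore converge uniformly, path by path. They are adapted, so their limit
$X^n$ is a solution. By Proposition \ref{prop:stability},
\[
\limsup_{n,m\to\infty}P\Big(\sup_{t\le T}|X^n_t-X^m_t|\ge\delta\Big)
\le P(\tau_N<T)\qquad\text{for all }\delta>0,\ N\ge1,
\]
and the right side tends to zero as $N\to\infty$. After passing to a subsequence,
$X^n$ thus converges almost surely, uniformly on $[0,T]$, to a continuous adapted
process $X$.

It remains to pass to the limit in the drift. The term containing $b_2$ converges
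by the Lipschitz condition. For the other term, fix $N$. Property
\eqref{eq:local} holds for each $X^n$, hence also for $X$, so Lemma
\ref{lem:girsanov}(ii) applies to all of these processes. For any fixed $j$ we get
\[
E\int_0^{\tau_N}|f_n(t,X^n_t)-b_1(t,X_t)|\diff t
\le C\|f_n-f_j\|+E\int_0^T|f_j(t,X^n_t)-f_j(t,X_t)|\diff t+C\|f_j-b_1\|.
\]
As $n\to\infty$, the middle term tends to zero by bounded convergence, so the
upper limit of the left side is at most $2C\|f_j-b_1\|$. Letting $j\to\infty$
shows that this upper limit is zero. Consequently $X$ satisfies \eqref{eq:sde} on
$[0,\tau_N]$ for every $N$, and hence on $[0,T]$. Together with uniqueness and
\eqref{eq:apriori}, this proves Theorem \ref{thm:main}.\hfill$\Box$

\begin{remark}
The argument is one-dimensional because of \eqref{eq:gap}. The ordering turns
$E|U_t-V_t|$ into $E[U_t]-E[V_t]$, which depends only on the separate laws of $U$
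and $V$. The fact that $b_1$ is deterministic allows its contribution to be
written as an integral against $\mu$, and this is why $b_1$ needs no regularity.
\end{remark}

\appendix
\section{An auxiliary result}

\begin{lemma}\label{lem:heat}
Let $\lambda>0$ and let $\phi\in C_c^\infty(\R^2)$ satisfy $|\phi|\le1$. There is
a smooth function $u$ on $\R^2$ such that
$\partial_tu+\frac12\partial_y^2u-\lambda u=-\phi$ and
$|\partial_yu|\le\sqrt{2/\lambda}$.
\end{lemma}

\begin{proof}
With $G$ a standard normal variable, put
\[
v(s,t,y):=E[\phi(t+s,y+\sqrt s\,G)],\qquad
u(t,y):=\int_0^\infty e^{-\lambda s}v(s,t,y)\diff s.
\]
All derivatives of $\phi$ are bounded, so $u$ is smooth and may be differentiated
under the integral. Since $\partial_sv=\partial_tv+\frac12\partial_y^2v$,
\[
\partial_tu+\tfrac12\partial_y^2u-\lambda u
=\int_0^\infty\partial_s(e^{-\lambda s}v)\diff s=-\phi.
\]
Gaussian integration by parts gives
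$\partial_yv=s^{-1/2}E[G\,\phi(t+s,y+\sqrt s\,G)]$. As $E|G|=\sqrt{2/\pi}$, we
conclude that
$|\partial_yu|\le\sqrt{2/\pi}\int_0^\infty e^{-\lambda s}s^{-1/2}\diff s
=\sqrt{2/\lambda}$.
\end{proof}

\end{document}
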